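\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cru}{\delta^{\rm cru}_E}

\begin{document}

\title{Crunodes of the plane evolute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the maximal number of crunodes on the evolute of a plane
real-algebraic curve of degree $d\ge 4$, a quantity introduced by Piene, Riener
and Shapiro. We prove that
1) it is at least $(d-2)^3(d-3)$, which raises the leading coefficient given by
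their construction from $1/8$ to $1$;
2) it is at most $\frac72d^4+O(d^{7/2})$, whereas the number of complex nodes is
$\frac92d^4+O(d^3)$.
The exact leading coefficient remains undetermined.
\end{abstract}

\maketitle

\section{Brief historical background}

Evolutes go back to Apollonius and Huygens. For an algebraic curve, the degree of
the evolute and the numbers of its complex cusps and nodes were known in the
nineteenth century, see Salmon's treatise \cite{Sa}. How many of such special
points can be real is a different matter. The model result is due to Klein
\cite{Kl}: at most one third of the inflection points of a nonsingular real plane
curve are real.

Piene, Riener and Shapiro \cite{PRS} posed four extremal problems of this kind for
evolutes and their dual curves, and obtained lower bounds by smoothing line
arrangements. The present paper is devoted to their fourth problem, which concerns
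the self-intersections of the evolute.

\section{First facts about crunodes and the problem to be discussed}

Let $p(s)$ be an arc length parametrization of an arc of a curve
$\Ga\subset\bR^2$. Let $T=p'$, let $n$ be either of the two unit normals, and
define the curvature by $T'=\kappa n$. The evolute is traced by the center of
curvature $E=p+n/\kappa$, and a \emph{vertex} is a zero of $\kappa'$. We will use
the homogeneous coordinates
\begin{equation}\label{eq:hom}
\hat p=(p,1),\qquad \hat E=(\kappa p+n,\kappa),\qquad\text{which satisfy}\quad
\hat E'=\kappa'\hat p .
\end{equation}

By a \emph{crunode} of the evolute we mean an ordinary double point in $\bR^2$
whose two branches are traced by two real branches of $\Ga$. Denote by $\cru(d)$
the maximal number of crunodes over all real-algebraic curves of degree $d$.

\begin{problem}[{\cite[Problem 4]{PRS}}]
Find $\cru(d)$.
\end{problem}

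The evolute of a generic curve has
$\frac d2(3d-5)(3d^2-d-6)=\frac92d^4+O(d^3)$ complex nodes
\cite[Prop.~3.3]{PRS}, and we know of no better upper bound in the literature. In
the other direction, the proof of \cite[Prop.~7.1]{PRS} produces
$\lfloor d(d-2)/2\rfloor$ pairwise intersecting pseudo-lines in the evolute, that
is,
\begin{equation}\label{eq:old}
\binom{\lfloor d(d-2)/2\rfloor}{2}=\frac18d^4+O(d^3)
\end{equation}
crunodes. (We refer to the arXiv version of \cite{PRS}. The formula displayed in
that proposition appears to be misprinted, since for large $d$ it exceeds the
number of complex nodes.) Whether the leading coefficient is sharp is asked in
\cite[\S~9]{PRS}. Our result is as follows.

\begin{theorem}\label{th:main}
For $d\ge4$,
\[
(d-2)^3(d-3)\ \le\ \cru(d)\ \le\ \frac72\,d^4+O(d^{7/2}).
\]
\end{theorem}

The lower bound exceeds \eqref{eq:old} for every $d\ge4$. The upper bound shows
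that asymptotically at least $2/9$ of the nodes of a generic evolute are not
crunodes. Thus neither of the two previously available leading coefficients is the
true one. The two bounds are proved in Sections~\ref{sec:low} and~\ref{sec:up}.
Of the preliminaries, the lower bound needs only Subsection~\ref{subs:gen}.

\section{Assorted preliminaries}

Throughout, $d\ge4$, and $C\subset\bC P^2$ is the complex projective curve with
affine real part $\Ga$.

\subsection{Generic curves}\label{subs:gen}
In the next statement points and circles are complex, and circles have non-zero
radius.

\begin{lemma}\label{lm:gen}
The curves $C$ in a non-empty Zariski open set have the following properties:
\begin{itemize}
\item[\rm(i)] $C$ is nonsingular, its flexes are simple and have non-isotropic
tangents, and it has $d$ distinct points at infinity, none of which is a flex or a
circular point;
\item[\rm(ii)] no circle meets $C$ at an affine point with multiplicity $5$ or
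more;
\item[\rm(iii)] no three points of $C$ have concentric osculating circles; if two
points do, then their normals are different, their osculating circles are
different, and neither point is a vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is standard. For the others we use \cite[Lemma~34]{BGI}: a finite
subscheme of $\bC P^2$ of length at most $2d+1$ imposes independent conditions on
curves of degree $d$, unless some line meets it in length at least $d+2$.

If (ii) or (iii) fails, then $C$ contains a scheme consisting of at most three
multiple points on concentric circles. Its length, and the number of parameters on
which it depends, are respectively $5$ and $4$ for (ii); $9$ and $8$ for three
points; $6$ and $5$ for two points with the same normal or circle; $7$ and $6$ for
two points one of which is a vertex. A line is tangent to a family of concentric
circles at no more than one affine point, so it meets such a scheme in length at
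most $4$. Hence the conditions are independent, and in each case they outnumber
the parameters.
\end{proof}

After shrinking this open set we may also assume that $C$ is mapped birationally
onto an evolute of degree $3d(d-1)$, see \cite{Sa} and \cite[Prop.~3.1]{PRS}, and
that $C$ has $d^4-5d^2+4d$ ordered pairs of distinct affine points with a common
normal, see \cite{DEW}. We call such curves \emph{generic}. They are dense among
real curves.

Flexes and points at infinity of a generic curve are sent to points of the evolute
at infinity. A point with isotropic tangent is non-real and is sent to itself.
Therefore, by (iii), \emph{the crunodes of the evolute of a generic real curve
correspond bijectively to the unordered pairs of distinct real points with the
same center of curvature in $\bR^2$.}

\subsection{The Klein--Schuh formula and linear sections}
We need the following classical result \cite{Sch}; for proofs see \cite{Vi2,Wa}.

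\begin{theorem}\label{th:KS}
For an irreducible real plane projective curve of degree $N\ge2$ and class
$N^\vee$,
\[
N-N^\vee=\sum_p(m_p-r_p)-\sum_q(m_q-r_q).
\]
Here $p$ and $q$ run over the real singular points of the curve and of its dual
respectively, $m$ is the multiplicity, and $r$ is the number of real branches.
\end{theorem}

\begin{lemma}\label{lm:line}
For a generic $\Ga$ and any linear form $\lambda$ on $\bR^3$, the function
$\lambda(\hat E)$ has at most $2d^2$ simple zeros on $\Ga$.
\end{lemma}

\begin{proof}
Simple zeros survive a perturbation of $\lambda$, so we may assume that $\lambda$
defines a generic line $L$. Take $L$ as the $x$-axis and consider
$\pi=(x:x^2+y^2:1)\colon C\to\bC P^2$. By the choice of $L$, the curve $C$ is not
symmetric in $L$, has no vertical tangent at a point of $L$, and avoids $(0:1:0)$.
Hence $\pi$ is an immersion which is birational onto its image. The image has
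degree $2d$ and class $4d+(d^2-3d)=d^2+d$.

For this curve the first sum in Theorem~\ref{th:KS} counts the non-real points of
$C$ with real image. At most $d$ of them lie at infinity. An affine one has $x$
real and $y$ purely imaginary, so it also lies on the mirror image of $C$ in $L$;
there are at most $d^2$ such points. Thus the second sum is at most
$(d^2-d)+(d^2+d)=2d^2$.

At a zero of $\lambda(\hat E)$, either the osculating circle is centered on $L$, or
$\Ga$ has a vertical inflectional tangent. In both cases we get a real inflection
of $\pi(C)$, which contributes at least $1$ to the second sum.
\end{proof}

\subsection{Arcs of monotone curvature}
The next estimate is obtained by an Euler characteristic count, in the spirit of
the proof of Klein's formula in \cite{Vi2}.

\begin{lemma}\label{lm:arcs}
The vertices of a generic curve $\Ga$ cut it into at most $3d^2$ open arcs.
\end{lemma}

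\begin{proof}
Every compact component carries a vertex and there are at most $d$ non-compact
ones. So it suffices to show that the number $V$ of vertices is at most $3m$, where
$m=d(d-1)$. We may assume $\Ga\ne\emptyset$.

\smallskip\noindent\emph{Step 1: two auxiliary functions.}
Put $z=x+iy$ and $w=x-iy$. Each of $dz$, $dw$ has $m$ simple zeros on $C$. We call
these $2m$ non-real points \emph{isotropic}. Let $C^\circ$ be the complement of the
isotropic points and the points at infinity. Locally on $C^\circ$ write
$dz=e^{i\theta}ds$ and $dw=e^{-i\theta}ds$, with a holomorphic function
$\theta=\theta_1+i\theta_2$ and a holomorphic coordinate $s=s_1+is_2$. Set
\[
h=h_1+ih_2=e^{-i\theta_1}\frac{z-\bar w}{2i},\qquad k=\frac{\sinh\theta_2}{h_1}.
\]
The pair $(h,k)$ is well defined up to a common sign, and $h$ vanishes exactly at
the real points. Differentiation gives
\begin{equation}\label{eq:dh}
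dh_1=h_2\,d\theta_1+\cosh\theta_2\,ds_2,\qquad
dh_2=-h_1\,d\theta_1+\sinh\theta_2\,ds_1 .
\end{equation}
Near a real point we take $s$ and $\theta$ real on $\Ga$, so that
$d\theta/ds=\kappa$. Then \eqref{eq:dh} yields
\begin{equation}\label{eq:real}
h_1=s_2+O(s_2^3),\qquad
h_2=s_2^3\bigl(\tfrac13\kappa'(s_1)+O(s_2^2)\bigr),\qquad
k=\kappa(s_1)+O(s_2^2).
\end{equation}
At a non-real zero of $h_2$, formulas \eqref{eq:dh} give
$dh_2=-h_1(d\theta_1-k\,ds_1)$ and
$dk=h_1^{-1}\cosh\theta_2\,(d\theta_2-k\,ds_2)$. By the Cauchy--Riemann equations,
for each tangent vector $v$ at such a point,
\begin{equation}\label{eq:CR}
dk(v)=\frac{\cosh\theta_2}{h_1^2}\,dh_2(iv).
\end{equation}

\smallskip\noindent\emph{Step 2: a graph on $C$.}
Let $\cG$ be the closure in $C$ of $\{h_2=0\}$, with isolated points deleted. The
condition $h_2=0$ says that
\[
\Psi=-(z-\bar w)^2\,dw/dz
\]
is real and non-negative. Hence $\cG$ is semi-algebraic. It has empty interior by
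\eqref{eq:real} and analyticity, so it is a finite graph. Its valences are as
follows.
\begin{itemize}
\item At a point of $C^\circ$ the valence is even, as for any real-analytic curve.
At a vertex of $\Ga$ we have $\kappa''\neq0$ by Lemma~\ref{lm:gen}, so the valence
is $4$ by \eqref{eq:real}.
\item At an isotropic point either $\Psi$ or $1/\Psi$ vanishes and is a local
diffeomorphism. The valence is $1$, and $\arg h$ changes by $\pm\pi$ along a small
loop around the point.
\item At a point at infinity the valence is $2$. Indeed, replacing $(z,w)$ by
$(1/z,1/w)$ divides $\Psi$ by $|w|^4$. A real point at infinity, not being a flex,
becomes a smooth real point which is not a vertex, and \eqref{eq:real} applies. At
a non-real one we have $|z/w|\ne1$, so $1/z-1/\bar w$ vanishes there and is a local
diffeomorphism.
\end{itemize}
Summing $1-\frac12(\text{valence})$ over the nodes of the graph, we get
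$\chi(\cG)\le m-V$.

\smallskip\noindent\emph{Step 3: the complement.}
At most $2d$ components of $C\setminus\cG$ are adjacent to points at infinity. Let
$U$ be any other component, and suppose that it is a disk. Fix the sign of $(h,k)$
on $U$ by requiring $h_2\ge0$, and walk around the boundary keeping $U$ on the
left.

By \eqref{eq:real}, the function $k$ strictly increases along real edges. By
\eqref{eq:CR}, it does not decrease along the other edges. Nor is it constant on
such an edge: there $dk=dh_2=0$ would give $d\theta/ds=k$, and $C$ would have
constant curvature. Away from isotropic points, $k$ is continuous along the walk,
and the sign of $h_1$ on the adjacent part of $U$ is locally constant. At each
isotropic point this sign changes.

Consequently the walk passes through a positive even number of isotropic points.
Each isotropic point is adjacent to just one component, so there are at most $m$
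such disks. Components other than disks have non-positive Euler characteristic.
Therefore
\[
3d-d^2=\chi(C)\le(m-V)+(m+2d),
\]
which means that $V\le3m$.
\end{proof}

\section{On the lower bound for the number of crunodes}\label{sec:low}

\begin{proposition}\label{prop:low}
There is a generic real curve of degree $d$ whose evolute has at least
$(d-2)^3(d-3)$ crunodes.
\end{proposition}

We glue the curve from $2d-3$ levels of very different sizes by a version of Viro's
patchworking \cite{Vi1}. Its evolute will contain about $d^2$ vertical and $2d^2$
horizontal arcs, and every vertical arc will cross all horizontal arcs of the
higher levels. Half of the horizontal arcs come from the necks between the glued
pieces. Real inflection points were located on such necks by Brugall\'e and
L\'opez de Medrano \cite{BL}.

\subsection{Flattened evolutes}
For an arc $(x(\sigma),y(\sigma))$ with
$\Delta=\dot x\ddot y-\ddot x\dot y\ne0$, put
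\begin{equation}\label{eq:flat}
X=x-\frac{\dot x^2\dot y}{\Delta},\qquad Y=\frac{\dot x^3}{\Delta}.
\end{equation}
For a graph $y(x)$ this reads $X=x-y'/y''$, $Y=1/y''$. The scaling
$(x,y)\mapsto(ax,by)$ transforms $(X,Y)$ into $(aX,a^2Y/b)$.

We say that a compact arc $A$ \emph{crosses} a compact arc $B$ if all values of $Y$
on $B$ lie strictly between its values at the ends of $A$, and all values of $X$ on
$A$ lie strictly between its values at the ends of $B$.

\begin{lemma}\label{lm:flat}
Let $f$ be a real polynomial of degree at most $d$. Suppose that $\{f=0\}$ contains
finitely many disjoint compact arcs, free of inflections and of critical points of
$f$, and that in $N$ unordered pairs of these arcs one crosses the other. Then some
generic real curve of degree $d$ has at least $N$ crunodes on its evolute.
\end{lemma}

\begin{proof}
The center of curvature of the arc $(x,\eps y)$ is
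\[
(X_\eps,Y_\eps)=\Bigl(x-\frac{\dot y(\dot x^2+\eps^2\dot y^2)}{\Delta},\
\eps y+\frac{\dot x(\dot x^2+\eps^2\dot y^2)}{\eps\Delta}\Bigr).
\]
So $(X_\eps,\eps Y_\eps)\to(X,Y)$ uniformly as $\eps\to0$. Hence, for the curve
$f(x,y/\eps)=0$ with small $\eps>0$, the strict inequalities in the definition of
crossing hold for the coordinates of the true evolute. They persist under a small
perturbation to a generic curve. By the Poincar\'e--Miranda theorem, $E(p)-E(q)$
vanishes somewhere on $A\times B$ for each of the $N$ pairs. The resulting pairs
$\{p,q\}$ are distinct, and so give distinct crunodes by
Subsection~\ref{subs:gen}.
\end{proof}

\begin{lemma}\label{lm:model}
Let $g$ be a real polynomial of degree $n\ge1$ with $n$ distinct roots in $[1,2]$.
Let $0\le a\le n$ and $c\ne0$. Consider curves with $y=\sigma x^2$,
$1<\sigma<2$, and count only points at which $g\Delta\ne0$.
\begin{itemize}
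\item[\rm(i)] If $x=c\,\sigma^a/g(\sigma)$, then $Y$ changes sign at $n-1$ points
and $X$ changes sign at $2n-2$ points, at least.
\item[\rm(ii)] If $x=c\,g(\sigma)/\sigma^a$, then $Y$ changes sign at $n-1$
points, at least.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu=\dot x/x$ and $W=2\sigma\mu^3+3\mu^2-\dot\mu$. A direct computation gives
\[
\Delta=x^3W,\qquad X=x\,\frac{2\mu^2-\dot\mu}{W},\qquad Y=\frac{\mu^3}{W}.
\]
Fix one of the $n-1$ intervals between consecutive roots of $g$. In case (i),
summing over the roots $r$, we have on this interval
\[
\mu=\frac a\sigma-\sum\frac1{\sigma-r},\qquad
\dot\mu=\sum\frac1{(\sigma-r)^2}-\frac a{\sigma^2}\ge 8+(n-2)-n=6 .
\]
So $\mu$ increases from $-\infty$ to $+\infty$. At its zero $W=-\dot\mu\ne0$, and
$Y$ changes sign. The function $2\mu^2-\dot\mu$ is negative at this zero and tends
to $+\infty$ at both ends of the interval, so it changes sign at least twice. Where
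it vanishes we have $\mu^2\ge3$ and hence $W=\mu^2(2\sigma\mu+1)\ne0$. This proves
(i). In case (ii) the function $\mu$ is replaced by $-\mu$, and the argument for
$Y$ is unchanged.
\end{proof}

\subsection{The construction}
For $1\le k\le 2d-1$ set
\[
l_k=\max(0,k-d),\qquad u_k=\lfloor k/2\rfloor,\qquad
n_k=u_k-l_k=\bigl\lfloor\tfrac12\min(k,2d-k)\bigr\rfloor .
\]
Let $g_k$ be a monic polynomial of degree $n_k$ with $n_k$ distinct roots in
$[1,2]$. Choose signs $\eps_k=\pm1$ successively so that
\begin{equation}\label{eq:signs}
\eps_{k-1}\eps_{k+1}\,g_{k+1}(0)>0\qquad(2\le k\le2d-2).
\end{equation}
Choose $M$ so large that, for each $k$, the sequence
\[
e(j,k)=-Mj^2+k\,l_j+n_j\max(k-j,0),\qquad 1\le j\le 2d-1,
\]
is strictly concave in $j$. Our curve is $f_t=0$, where $t$ is large and
\[
f_t=\sum_{j=1}^{2d-1}\eps_j\,t^{-Mj^2}\,x^j\,s^{l_j}\,g_j(s/t^j),
\qquad s=y/x^2 .
\]
Only the monomials $x^js^i=x^{j-2i}y^i$ with $l_j\le i\le u_j$ occur. Thus $f_t$ is
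a polynomial in $x,y$ of degree at most $d$.

For $2\le k\le 2d-2$ put $a_k=e(k-1,k)-e(k,k)$ and $b_k=e(k,k)-e(k+1,k)$. By
concavity and by the definition of $e$,
\begin{equation}\label{eq:order}
a_k<b_k,\qquad a_{k+1}-b_k=u_k-l_{k+1}\ge n_k-1\ge0\quad(k<2d-2).
\end{equation}

\begin{lemma}\label{lm:levels}
There are constants $c_0,c_1>0$ such that, for large $t$ and each
$k=2,\dots,2d-2$, the curve $f_t=0$ contains the following arcs of level $k$:
\begin{itemize}
\item[\rm(i)] $2n_k-2$ \emph{vertical} arcs, on which $|X|\le c_1t^{b_k}$, and at
whose ends $Y$ has opposite signs and $|Y|\ge c_0t^{-k}$;
\item[\rm(ii)] $4n_k-2$ \emph{horizontal} arcs, on which $|Y|\le c_1t^{-k}$, and at
whose ends $X$ has opposite signs and $|X|\ge c_0t^{a_k}$.
\end{itemize}
All these arcs are compact, pairwise disjoint, and free of inflections and of
critical points of $f_t$.
\end{lemma}

\begin{proof}
Substitute $s=t^k\sigma$. Locally uniformly in $\sigma\in\bC\setminus\{0\}$, the
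$j$-th summand of $f_t$ equals $\eps_jt^{e(j,k)}x^j(\phi_j(\sigma)+o(1))$, where
\[
\phi_j=\sigma^{u_j}\ \ (j<k),\qquad \phi_k=\sigma^{l_k}g_k(\sigma),\qquad
\phi_j=g_j(0)\,\sigma^{l_j}\ \ (j>k).
\]
For $j=k$ there is no error term. We consider three scalings of $x$. In each of
them the normalized equations converge locally uniformly in the complex domain. By
the implicit function theorem, the arcs of the limit curves used below are then
limits, with all derivatives, of nonsingular arcs of $f_t=0$.

\smallskip\noindent\emph{Inner piece: $x=t^{a_k}\xi$.}
By concavity only the summands $k-1$ and $k$ survive. The limit is
$\xi=\pm\sigma^{a}/g_k(\sigma)$ with $a=u_{k-1}-l_k\in\{n_k-1,n_k\}$. Since
$y=t^{k+2a_k}\sigma\xi^2$, the pair $(t^{-a_k}X,t^kY)$ converges to the pair
\eqref{eq:flat} of the curve $(\xi,\sigma\xi^2)$. Short arcs around the points
given by Lemma~\ref{lm:model}\,(i) yield $n_k-1$ vertical and $2n_k-2$ horizontal
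arcs.

\smallskip\noindent\emph{Outer piece: $x=t^{b_k}\xi$.}
Now the summands $k$ and $k+1$ survive. The limit is $\xi=c\,g_k(\sigma)/\sigma^a$
with $c\neq0$ and $a=l_{k+1}-l_k\in\{0,1\}$. Here $(t^{-b_k}X,t^kY)$ converges, and
Lemma~\ref{lm:model}\,(ii) yields $n_k-1$ more vertical arcs.

\smallskip\noindent\emph{Necks.}
Let $r$ be a root of $g_k$. Put $\rho=t^{(a_k+b_k)/2}$ and
$\delta=t^{(a_k-b_k)/2}$, so that $\delta\to0$, and substitute $x=\rho\xi$,
$\sigma=r+\delta\eta$. After division by $\delta\,t^{e(k,k)}x^k$, the equation
converges to
\[
\alpha/\xi+\gamma\eta+\beta\xi=0,
\]
where $\alpha=\eps_{k-1}\phi_{k-1}(r)$, $\beta=\eps_{k+1}\phi_{k+1}(r)$ and
$\gamma=\eps_kr^{l_k}g_k'(r)\ne0$. By \eqref{eq:signs}, $\alpha\beta>0$. Over a
compact interval not containing $\xi=0$, we obtain an arc
\[
y=t^k\rho^2\bigl(r\xi^2+\delta\psi_t(\xi)\bigr),\qquad
\psi_t\to-(\alpha\xi+\beta\xi^3)/\gamma .
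\]
Since $\rho\delta=t^{a_k}$, on this arc
\[
t^{-a_k}X=\frac{\xi\psi_t''-\psi_t'}{2r+\delta\psi_t''}\to
\frac{\alpha-3\beta\xi^2}{2r\gamma},\qquad
t^kY=\frac1{2r+\delta\psi_t''}\to\frac1{2r}.
\]
Short intervals around $\xi=\pm\sqrt{\alpha/(3\beta)}$ give two horizontal arcs for
each root $r$, hence $2n_k$ in all.

Arcs of different levels are separated by the order of magnitude of $s$. Within a
level, the three groups are separated by the order of magnitude of $x$. Within a
group, sufficiently short arcs are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Write $v_k=2n_k-2$ and $h_k=4n_k-2$. If $v_k>0$ and $k<k'$, then $b_k<a_{k'}$ by
\eqref{eq:order}. Therefore, for large $t$, each vertical arc of level $k$ crosses
each horizontal arc of level $k'$.

We have $\sum_{k=2}^{2d-2}n_k=\binom d2$, whence
\[
\sum v_k=(d-2)(d-3),\qquad \sum h_k=2d^2-6d+6 .
\]
Moreover, $h_k\le2d-2$ and $n_k=n_{2d-k}$. Thus the number of crossing pairs is at
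least
\[
\sum_{k<k'}v_kh_{k'}=\frac12\sum_{k}v_k\sum_{k'\ne k}h_{k'}
\ge\frac12(d-2)(d-3)(2d^2-8d+8)=(d-2)^3(d-3).
\]
It remains to apply Lemma~\ref{lm:flat}.
\end{proof}

\section{On the upper bound for the number of crunodes}\label{sec:up}

\begin{proposition}\label{prop:up}
We have $\cru(d)\le\frac72d^4+O(d^{7/2})$.
\end{proposition}

If the arcs of the evolute between its cusps were straight, then
Lemmas~\ref{lm:line} and~\ref{lm:arcs} would give at most
$\frac12\cdot3d^2\cdot2d^2=3d^4$ crunodes. To compare an arc with one of its
tangents, we roll the tangent along it, as in the classical argument of
Fabricius-Bjerre \cite{FB}. The error will be controlled by the double normals and
by the fact that a line meets $\Ga$ at most $d$ times.

It suffices to treat generic curves. Indeed, a reduced curve has at most $d^2$
branches centered at singular points or at infinity, and each of these accounts for
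at most one crunode. Every other crunode is a nondegenerate zero of
$(p,q)\mapsto E(p)-E(q)$ at a pair of nonsingular affine points. Such zeros survive
a small perturbation. So let $\Ga$ be generic, and let $N$ be the number of
crunodes of its evolute.

\subsection{The curve of incidences}
Rotate $\Ga$ so that none of the $2N$ points giving crunodes has a vertical
tangent. We use two families of arcs. The arcs $A$ are obtained by cutting $\Ga$ at
its vertices. The arcs $B$ are obtained by cutting it also at its inflection points
and at the points with vertical tangent. By Lemma~\ref{lm:arcs} there are at most
$3d^2$ arcs $A$ and at most $7d^2$ arcs $B$. We shrink all of them slightly to
compact arcs which still contain the $2N$ points in their interiors.

We use arc length parameters $s$ on $A$ and $t$ on $B$, and write $p_s$,
$\kappa_t$, etc.\ for the values at these parameters. On each $A$ we choose the
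normal so that $\kappa'>0$. On the rectangle $A\times B$, with $s$ horizontal and
$t$ vertical, define $G$ and $H$ by
\[
\kappa_t(p_t-p_s)+n_t=G\,T_s+H\,n_s .
\]
For fixed $s$, the function $G$ is a linear form evaluated at $\hat E_t$. It
vanishes if and only if $E_t$ lies on the normal at $p_s$. The Frenet formulas give
\begin{equation}\label{eq:G}
\partial_tG=\kappa_t'\langle p_t-p_s,T_s\rangle,\qquad
\partial_sG=\kappa_sH-\kappa_t,\qquad
\partial_s^2G=\kappa_s'H-\kappa_s^2G,
\end{equation}
and on $\{G=0\}$ we have
\begin{equation}\label{eq:dec}
\hat E_t=H\hat E_s-(\partial_sG)\,\hat p_s .
\end{equation}

Let $Z$ be the set $\{G=0,\ p_s\ne p_t\}$ in the disjoint union of all the
rectangles. Along the diagonal $p_s=p_t$, the function $G$ vanishes to order
exactly two by \eqref{eq:G}. So the diagonal is isolated in $\{G=0\}$ and $Z$ is
compact. We mark three types of points on $Z$.
\begin{itemize}
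\item[(a)] Points with $\partial_sG=0$. By \eqref{eq:dec}, these are the ordered
pairs with $E_s=E_t$, and there are $2N$ of them. Here $H\ne0$, so
$\partial_s^2G\ne0$.
\item[(b)] Points with $\partial_tG=0$. Here $p_s$ and $p_t$ have a common normal,
so there are at most $d^4$ such points. At them
$\partial_t^2G=\pm\kappa_t'\ne0$.
\item[(c)] Points with $H=0$. Here $E_t=p_s\in\Ga$, so by B\'ezout's theorem there
are at most $3d^3$ such points.
\end{itemize}
By Lemma~\ref{lm:gen}\,(iii), no point is of both types (a) and (b). Thus $Z$ is
smooth. The critical points of $t$ on $Z$ are the points (a), those of $s$ are the
points (b), and all of them are nondegenerate. We choose the ends of the arcs so
that no marked point lies on the boundary of a rectangle. Apart from isolated
corner points, which we discard, the components of $Z$ are then circles and arcs
with ends on the boundary.

\begin{lemma}\label{lm:one}
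Along an arc of $Z$ without points {\rm(b)} and {\rm(c)}, parametrized by $s$, the
function $\eta=\partial_sG/H$ has at most one zero. It is negative before this zero
and positive after it.
\end{lemma}

\begin{proof}
At any zero of $\eta$ we have $dt/ds=0$, so
$d\eta/ds=\partial_s^2G/H=\kappa_s'>0$ by \eqref{eq:G}.
\end{proof}

An arc as in Lemma~\ref{lm:one} which contains a point (a) is the graph of a
function $t(s)$ with a single critical point. We call it a \emph{cap} or a
\emph{cup} according as this point is a maximum or a minimum.

\begin{lemma}\label{lm:comp}
Suppose that a component of $Z$ has no points {\rm(c)} and has more points
{\rm(a)} than points {\rm(b)}. Then either
\begin{itemize}
\item[\rm(i)] it is a single cap or cup; or
\item[\rm(ii)] it consists of a cap and a cup joined at a point {\rm(b)}, and both
its ends lie on the same vertical side of the rectangle.
\end{itemize}
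\end{lemma}

\begin{proof}
Cut the component at the points (b). By Lemma~\ref{lm:one}, the component must be
an arc, and each piece must be a cap or a cup. At a point (b) two pieces leave in
the same horizontal direction. The upper one rises and is a cap, and the lower one
is a cup.

Suppose that there are several pieces. Let $P_0$ be one with the longest projection
to $A$. By symmetry we may take it to be a cap. An adjacent piece $P_1$ is a cup
lying below $P_0$. Suppose that its other end lies on the boundary. Since $P_1$
rises towards this end and stays below $P_0$, the end lies on a vertical side. Then
$P_0$ reaches the same side, and we are in case (ii).

Otherwise $P_1$ is followed by a cap $P_2$, which enters the region between $P_1$
and $P_0$ and heads towards their common end. It can neither leave this region nor
reach that end. So it stops inside the region at a point (b). It is followed by a
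cup $P_3$, which is confined in the same way between $P_1$ and $P_2$. Continuing,
we obtain infinitely many pieces, which is impossible.
\end{proof}

We call the components of type (i) \emph{simple}, and denote by $\nu_A$ their total
number in the rectangles $A\times B$ with a given $A$.

Fix $s$. By \eqref{eq:G} and Rolle's theorem, between two zeros of $G(s,\cdot)$ on
$B$ there is a point where $B$ meets the normal at $p_s$. Hence each end of each
$A$ gives rise to at most $d$ components of type (ii), so there are at most $6d^3$
of them. Further, a component with $b$ points (b) and $c\ge1$ points (c) has at
most $b+c+1\le b+2c$ points (a), by Lemma~\ref{lm:one}. Summing over all
components, we obtain
\begin{equation}\label{eq:count}
2N\le d^4+12d^3+\sum_A\nu_A .
\end{equation}

\subsection{Counting simple components}
Each simple component projects onto a non-degenerate closed interval in $A$. Its
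\emph{base} is the lower end of $B$ for a cap, and the upper end of $B$ for a cup.
If an end $s$ of the interval is interior to $A$, then the component ends at
$(s,u)$, where $u$ is its base. The total number $Q$ of possible bases is at most
$14d^2$. The next lemma rests on \eqref{eq:hom}, a form of the monotonicity behind
the Tait--Kneser theorem, see \cite{GTT}.

\begin{lemma}\label{lm:meet}
Let two simple components over $A$ have bases $u$ and $v$, possibly equal. Suppose
that the right end $s_1$ of the first interval and the left end $s_2$ of the second
satisfy $s_1\le s_2$. Then every line containing $E_u$ and $E_v$ meets the subarc
$[s_1,s_2]$ of $A$.
\end{lemma}

\begin{proof}
Both $s_1$ and $s_2$ are interior to $A$. By \eqref{eq:dec} and
Lemma~\ref{lm:one}, the vectors $\hat E_u$ and $\hat E_v$ are non-zero multiples of
$\hat E_{s_1}-\eta_1\hat p_{s_1}$ and $\hat E_{s_2}-\eta_2\hat p_{s_2}$, where
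$\eta_1>0>\eta_2$. If the line misses the subarc, then it is given by a linear form
$\lambda$ with $\lambda(\hat p_s)>0$ on $[s_1,s_2]$. It follows that
$\lambda(\hat E_{s_1})>0>\lambda(\hat E_{s_2})$. But $\lambda(\hat E_s)$ increases
on $[s_1,s_2]$ by \eqref{eq:hom}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Fix $A$ with $\nu_A>0$. List the left ends of its $\nu_A$ intervals as
$\alpha_1\ge\alpha_2\ge\cdots$ and the right ends as
$\beta_1\le\beta_2\le\cdots$. Let $e=e_A$ be the largest index with
$\beta_e\le\alpha_e$, or $0$ if there is none. Then $e<\nu_A$, and any
$s\in(\alpha_{e+1},\beta_{e+1})$ is interior to at least $\nu_A-2e$ intervals. Each
of these gives its own simple zero of $G(s,\cdot)$ on $\Ga$. By
Lemma~\ref{lm:line},
\begin{equation}\label{eq:nu}
\nu_A\le2d^2+2e_A .
\end{equation}

It remains to estimate $\sum e_A$. Let $U_A$ be the set of bases of the $e_A$
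intervals with right ends $\beta_1,\dots,\beta_e$. Let $V_A$ be the set of bases of
those with left ends $\alpha_1,\dots,\alpha_e$. For each ordered pair $(u,v)$ of
possible bases fix, independently of $A$, a line $L_{uv}$ containing $E_u$ and
$E_v$. By Lemma~\ref{lm:meet}, it meets $A$ whenever $(u,v)\in U_A\times V_A$. A
line meets at most $d$ of the arcs $A$, so
\begin{equation}\label{eq:UV}
\sum_A|U_A|\,|V_A|\le dQ^2 .
\end{equation}

Next we bound the number $\mu$ of intervals in $A$ with a given base $u\in B$. The
arc $B$ is the graph of a strictly convex or concave function, so it meets a line
at most twice. By Rolle's theorem $G(s,\cdot)$ has at most three zeros on $B$. Thus
no point lies in more than three of our $\mu$ intervals, and at least $\mu/3$ of
them are pairwise disjoint. By Lemma~\ref{lm:meet}, the line $L_{uu}$ meets the
closure of each gap between these. Hence $\mu\le3(1+|A\cap L_{uu}|)$.

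Put $\rho_A=\sum_u|A\cap L_{uu}|$, so that $\sum_A\rho_A\le dQ$. Summing the last
inequality over $u\in U_A$, and separately over $u\in V_A$, we get
\[
e_A\le3\rho_A+3\min(|U_A|,|V_A|)\le3\rho_A+3\sqrt{|U_A|\,|V_A|}.
\]
By \eqref{eq:UV} and the Cauchy--Schwarz inequality,
\[
\sum_Ae_A\le3dQ+3\sqrt{3d^2\cdot dQ^2}=O(d^{7/2}).
\]
Now \eqref{eq:nu} gives $\sum_A\nu_A\le6d^4+O(d^{7/2})$, and \eqref{eq:count} gives
$2N\le7d^4+O(d^{7/2})$.
\end{proof}

Propositions~\ref{prop:low} and~\ref{prop:up} together prove
Theorem~\ref{th:main}.

\begin{remark}
Problem~5 of \cite{PRS} asks, among other things, for the maximal number of
connected components of the complement of the evolute in $\bR^2$. For a generic
curve, the evolute consists of isolated points and of $O(d^2)$ parametrized curves,
each of which is closed or goes to infinity at both ends. By Euler's formula, the
complement has $N+O(d^2)$ components. So, among generic curves, the maximal number
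of components also lies between $d^4-O(d^3)$ and $\frac72d^4+O(d^{7/2})$.
\end{remark}

\section{Some remaining problems}

\noindent{\bf 1.} Theorem~\ref{th:main} confines all limit points of $\cru(d)/d^4$
to $[1,\frac72]$. We have not been able to close this gap.

\begin{problem}
Does $\cru(d)/d^4$ converge, and is the limit equal to $1$?
\end{problem}

\noindent{\bf 2.} In our upper bound, $\frac12d^4$ comes from the double normals.
They pay for pairs of arcs of the evolute which cross each other repeatedly.

\begin{problem}
Can the term $d^4$ in \eqref{eq:count} be replaced by $o(d^4)$? This would give
$\cru(d)\le(3+o(1))d^4$.
\end{problem}

\end{document}
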